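\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\tmu}{\tilde\mu}

\title[Theta lifting for cohomologically induced representations]
{A direct proof of theta lifting for cohomologically induced representations}
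\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{C}, Cossutta showed that, in the stable range, a representation
$A_\q(\lambda)$ of $U(a,b)$ is the theta lift of a representation of the
same kind of a smaller unitary group. We give a direct algebraic proof in
the Fock model. It needs no prior knowledge that the lift is non zero or
unitary, and no computation of its infinitesimal character. As a result the
stable range hypothesis disappears from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=U(a,b)$, with maximal compact subgroup $K=U(a)\times U(b)$. Let
$\q=\fl\oplus\fu$ be a theta stable parabolic algebra with Levi subgroup
$$L=\prod_{i=1}^rU(a_i,b_i),$$
and let $\lambda$ be the differential of a unitary character of $L$ such that
\begin{equation}\label{good}
(\lambda,\tau)\geq 0\quad\text{for every root $\tau$ of }\fu.
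\end{equation}
Cohomological induction attaches to these data an irreducible
$(\g,K)$-module $A_\q(\lambda)$. Choose $r_0\in\{1,\dots,r\}$ and put
\begin{equation}\label{sign}
a'=\sum_{i<r_0}a_i+\sum_{i>r_0}b_i,\qquad
b'=\sum_{i<r_0}b_i+\sum_{i>r_0}a_i.
\end{equation}
The group $G'=U(a',b')$ has a theta stable parabolic algebra $\q'$ with
Levi subgroup
$$L'=\prod_{i<r_0}U(a_i,b_i)\times\prod_{i>r_0}U(b_i,a_i).$$
When $L'$ is compact, Jian-Shu Li \cite{Li90} obtained $A_\q(\lambda)$ as
the theta lift of a discrete series of $G'$. Guided by a conjecture of Adams
\cite{A}, Cossutta defined in general a character $\lambda'$ of $L'$ (see
\eqref{lambda} below) and proved the following theorem.

\begin{theo}[{\cite[Theorem 1.4 and \S4.2]{C}}]\label{old}
If the theta lift of $A_{\q'}(\lambda')$ to $G$ is non zero and unitary, it
equals $A_\q(\lambda)$ up to an explicit power of the determinant. This is
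the case in the stable range $a'+b'\leq\min(a,b)$.
\end{theo}

This is the local input for the automorphic applications of \cite[\S5]{C},
which we do not revisit. Its proof combines a computation on Young diagrams
with four theorems:
\begin{itemize}
\item the non vanishing and unitarity of lifts in the stable range \cite{Li89};
\item the correspondence of $K$-types of minimal degree \cite{H89};
\item the correspondence of infinitesimal characters \cite{P};
\item the characterization of $A_\q(\lambda)$ among unitary modules \cite{VZ}.
\end{itemize}
We do without all four, and obtain a statement with no hypothesis.

\begin{theo}\label{new}
For every $\q$, every $\lambda$ satisfying \eqref{good} and every $r_0$, the
theta lift of $A_{\q'}(\lambda')$ to $G$ is non zero and equals
$A_\q(\lambda)$ up to an explicit power of the determinant. This power is
trivial for a suitable choice of the splitting characters.
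\end{theo}

The precise form is Theorem \ref{main}. The idea is to construct a map from
the full theta lift onto $A_\q(\lambda)$, which proves non vanishing and
identifies the lift at once. Such a map exists as soon as the full lift
contains the lowest $K$-type $\mu$ of $A_\q(\lambda)$ and omits finitely
many neighbours of $\mu$. We check both conditions by pairing weights with
the vector $\eta$ that equals $1$ before the block $r_0$, $0$ on it, and $-1$
after it. Besides the basic properties of $A_\q(\lambda)$, we use two
classical facts about compact groups: Kostant's theorem \cite{Ko} and the
Kashiwara--Vergne decomposition \cite{KaV}. They already underlie the fourth
and second theorems of the list. Howe duality serves only to speak of
\emph{the} lift.

The pair $(\q',\lambda')$ and the matching of lowest $K$-types (Lemma
\ref{match}, which we reprove) are Cossutta's. Proposition \ref{criterion}
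is an instance of Vogan's method \cite{V} of detecting $\fu$-cohomology from
$K$-types, also used in \cite{VZ}. The see-saw computation of the $K$-types
of a full lift goes back to Howe \cite{H83}. We follow the form given to it
in the stable range by Loke and Ma \cite[Proposition 2.1]{LM}; Lemma
\ref{relations} is what replaces the stable range. Lifts of characters and
of tempered representations of $U(a',b')$, including cases where
\eqref{good} fails, are studied by other methods by Paul and Trapa \cite{PT}
and by Ichino \cite{I}.

Section \ref{sA} fixes notation for $A_\q(\lambda)$ and gives the criterion
for a module to map onto it. Section \ref{sT} states and proves the main
theorem.

\section{The representations $A_\q(\lambda)$}\label{sA}

\subsection{Theta stable parabolic algebras}
Let $n_i=a_i+b_i$ and $n=a+b$. Cut $I=\{1,\dots,n\}$ into consecutive blocks
$I_1,\dots,I_r$ of sizes $n_i$. Choose signs $\epsilon_x=\pm1$ for $x\in I$,
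with $a_i$ plus signs in $I_i$. We realize $G$ as the unitary group of
$\sum\epsilon_x|z_x|^2$, and write $\g=\fk\oplus\p$ for the complexified
Cartan decomposition.

Weights of the diagonal torus are functions on $I$, with the usual scalar
product. The root $e_x-e_y$ is compact if $\epsilon_x=\epsilon_y$. Fix a
function $H$ that is constant on each block and strictly decreases from one
block to the next. The roots of $\q$, $\fl$, $\fu$ are those with
$(H,\tau)\geq0$, $=0$, $>0$ respectively.

A compact root $e_x-e_y$ is positive if $x<y$. A weight is thus dominant if
it is non increasing on each of the sets $\{\epsilon=1\}$ and
$\{\epsilon=-1\}$; we write $(\cdots)\otimes(\cdots)$ for its two
restrictions. Let $W_K$ be the Weyl group of $K$, $\rho_K$ the half sum of
its positive roots, and $V_\nu$ the $K$-type of highest weight $\nu$. We
write $\Delta(\cdot)$ for the set of roots in a subspace, $\rho(\cdot)$ for
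their half sum, and $\langle B\rangle$ for the sum of a set $B$ of roots.

\subsection{Representations}
The weight $\lambda$ takes an integer value $\lambda_i$ on $I_i$, and
\eqref{good} says that $\lambda_1\geq\dots\geq\lambda_r$. Put
$$\mu=\lambda+2\rho(\fu\cap\p),\qquad s=\dim\fu\cap\fk,\qquad
Z=\C_{\lambda+2\rho(\fu)}.$$
We view $Z$ as a $(\q,L\cap K)$-module on which $\fu$ acts by zero. The
forgetful functor from $(\g,K)$-modules to $(\q,L\cap K)$-modules has a
right adjoint, namely production followed by the Zuckerman functor. Let
$\mathcal I^j$ be its right derived functors. Then
$A_\q(\lambda)=\mathcal I^s(Z)$, and we use the following basic properties
(\cite[Theorem 0.50 and Chapter V]{KV}).

\begin{theo}\label{basic}
One has $\mathcal I^j(Z)=0$ for $j\neq s$. The module $A_\q(\lambda)$ is
irreducible and contains $V_\mu$. The highest weight of each of its
$K$-types is $\mu$ plus a sum of elements of $\Delta(\fu\cap\p)$,
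repetitions allowed.
\end{theo}

\begin{defi}
A dominant weight $\nu$ is a \emph{neighbour} of $\mu$ if
\begin{equation}\label{nb}
\nu+\rho_K=w(\lambda+\rho_K+\langle B\rangle)
\quad\text{for some }w\in W_K,\ B\subset\Delta(\q\cap\p).
\end{equation}
\end{defi}
The weight $\mu$ itself is a neighbour, with $w=1$ and $B=\Delta(\fu\cap\p)$.

\begin{lemm}\label{ineq}
Let $\xi$ be a non increasing function on $I$, constant on each block. If
\eqref{nb} holds, then $(\xi,\nu)\leq(\xi,\mu)$. In case of equality,
$w\xi=\xi$ and $B$ contains every non compact root $\tau$ with $(\xi,\tau)>0$.
\end{lemm}

\begin{proof}
Since $\lambda+\rho_K$ is strictly dominant,
$(\xi,w(\lambda+\rho_K))\leq(\xi,\lambda+\rho_K)$, with equality only if
$w\xi=\xi$. Let $D$ be the set of non compact roots with $(\xi,\tau)>0$. As
$wB$ is a set of non compact roots,
$$(\xi,\langle wB\rangle)\leq(\xi,\langle D\rangle)=(\xi,2\rho(\fu\cap\p)),$$
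with equality only if $wB\supset D$. Add the two inequalities, and note that
$wD=D$ if $w\xi=\xi$.
\end{proof}

\begin{prop}\label{criterion}
Let $X$ be any $(\g,K)$-module which contains $V_\mu$, and contains $V_\nu$
for no other neighbour $\nu$ of $\mu$. Then
$\Hom_{\g,K}(X,A_\q(\lambda))\neq0$.
\end{prop}

\begin{proof}
Adjunction gives a spectral sequence
$\Ext^i_{\g,K}(X,\mathcal I^j(Z))\Rightarrow\Ext^{i+j}_{\q,L\cap K}(X,Z)$.
By Theorem \ref{basic},
$$\Hom_{\g,K}(X,A_\q(\lambda))=\Ext^s_{\q,L\cap K}(X,Z).$$
The right side is computed by the standard complex, whose terms are
$$\Hom_{L\cap K}\big(\Lambda^t(\fu\cap\fk)\otimes X\otimes
\Lambda^p(\q\cap\p),\,Z\big)\quad\text{in degree }t+p.$$
Filter it by $p$, and then by the eigenvalue of $H$ on $\Lambda^p(\q\cap\p)$.
The filtration is finite, and the graded complex retains only the
differential of $H_*(\fu\cap\fk,X)$. By Poincar\'e duality its cohomology is
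\begin{equation}\label{E1}
\Hom_{L\cap K}\big(H^{s-t}(\fu\cap\fk,X),\,
\C_\mu\otimes\Lambda^p(\q\cap\p)^*\big)\quad\text{in degree }t+p.
\end{equation}

Kostant's theorem \cite{Ko} states that $H^j(\fu\cap\fk,V_\nu)$ is the sum
of the irreducible $L\cap K$-modules of highest weights
$w^{-1}(\nu+\rho_K)-\rho_K$, over the $w\in W_K$ of length $j$ for which this
weight is dominant for $L\cap K$. On the other hand, the weights of
$\C_\mu\otimes\Lambda^p(\q\cap\p)^*$ have the form $\lambda+\langle B\rangle$
with $B\subset\Delta(\q\cap\p)$. So a pair $(\nu,w)$ contributing to
\eqref{E1} satisfies \eqref{nb}, and $\nu=\mu$ by hypothesis. Lemma
\ref{ineq} with $\xi=H$ puts $w$ in the Weyl group of $L\cap K$. Dominance
then forces $w=1$, so $t=s$. Thus \eqref{E1} reduces to
$$\Hom_K(X,V_\mu)\otimes\big(\Lambda^p(\q\cap\p)^*\big)^{L\cap K}
\quad\text{in degree }s+p.$$
This is zero in degree $s-1$ and non zero in degree $s$. It is zero in degree
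$s+1$, because $0$ is not a weight of $\p$. Hence
$\Ext^s_{\q,L\cap K}(X,Z)\neq0$.
\end{proof}

\subsection{Packets}\label{packets}
The Adams--Johnson packet $\Pi_{\lambda,\q}$ (\cite{AJ}) consists of the
modules obtained from $A_\q(\lambda)$ by varying the signatures $(a_i,b_i)$,
with $(a,b)$, the $n_i$ and the $\lambda_i$ fixed. Put
$m_i=\sum_{k>i}n_k-\sum_{k<i}n_k$, and let $\sigma_k$ be the irreducible
representation of $\mathrm{SL}(2,\C)$ of dimension $k$. The Arthur parameter
$\psi_{\lambda,\q}$ of the packet (see \cite[\S3.3]{C}) factors through
${}^LL$, and its restriction to $\C^\times\times\mathrm{SL}(2,\C)$ is
$$\bigoplus_{i=1}^r(z/\bar z)^{\lambda_i+m_i/2}\otimes\sigma_{n_i}.$$
This restriction determines the parameter up to conjugacy. Indeed its
centralizer is the centre $(\C^\times)^r$ of the dual group of $L$, on which
the element $j$ of the Weil group acts by inversion. Another extension
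multiplies $\psi_{\lambda,\q}(j)$ by an element of this torus, which amounts
to conjugating by a square root of that element.

\section{Archimedean theta correspondence and Adams' conjecture}\label{sT}

\subsection{Definition}
Let $G'=U(a',b')$ and $n'=a'+b'$. Objects attached to $G'$ carry a prime.
Let $\chi=(\chi_1,\chi_2)$, where $\chi_k(z)=(z/|z|)^{c_k}$, with
$c_1\equiv n$ and $c_2\equiv n'$ modulo $2$. This pair splits the metaplectic
cover over $G'\times G$ (\cite{Ku}), and makes the Fock model a
$(\g'\times\g,K'\times K)$-module $S_\chi$. Our normalization is that of
\cite{C}, where $c_k$ is written $\alpha(\chi_k)$. The constant polynomials
have weight $\omega$ for $K$ and $\omega'$ for $K'$, where
$$\omega=\frac{c_2}2+\frac{a'-b'}2\,\epsilon,\qquad
\omega'=\frac{c_1}2+\frac{a-b}2\,\epsilon'.$$
For irreducible modules $\pi'$ and $\pi$, one writes $\theta_\chi(\pi')=\pi$
if there is a non zero map $S_\chi\to\pi'\otimes\pi$. By \cite{H89}, $\pi'$
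then determines $\pi$.

We recall how $S_\chi$ decomposes under $K$. Write $\p'=\p'_+\oplus\p'_-$,
where $\p'_+$ has the roots $e_x-e_y$ with $\epsilon'_x=1$,
$\epsilon'_y=-1$. Write $\omega'=\omega^++\omega^-$, with
$\omega^+=\frac{c_1}2+\frac a2\epsilon'$ and $\omega^-=-\frac b2\epsilon'$.
For a $K'$-type $E$, consider the generalized Verma modules
$$N^\pm(E)=U(\g')\otimes_{U(\fk'\oplus\p'_\mp)}(\C_{\omega^\pm}\otimes E)$$
and their irreducible quotients $M^\pm(E)$. For a dominant integral weight
$\nu$ of $K$, define partitions $\alpha,\beta,\gamma,\delta$ by
$$\tnu:=\nu-\omega=(\alpha_1,\alpha_2,\dots,0,\dots,-\delta_2,-\delta_1)
\otimes(\gamma_1,\gamma_2,\dots,0,\dots,-\beta_2,-\beta_1).$$
Let $\Sigma$ be the set of $\nu$ for which $\alpha,\beta$ have at most $a'$
parts and $\gamma,\delta$ have at most $b'$ parts. Denote by $F_\alpha$ the
polynomial representation of highest weight $\alpha$. For $\nu\in\Sigma$,
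define representations of $K'=U(a')\times U(b')$ by
$$E^+_\nu=F_\alpha\boxtimes F_\delta^*,\qquad
E^-_\nu=F_\beta^*\boxtimes F_\gamma,\qquad E_\nu=E_\nu^+\otimes E_\nu^-.$$
The module $S_\chi$ is the tensor product of the Fock models of the compact
dual pairs $(U(a),G')$ and $(U(b),G')$. Applying \cite[Chapter III]{KaV} to
each gives the following.

\begin{theo}[Kashiwara--Vergne]\label{fock}
As a module for $K$ and $\g'$,
$$S_\chi=\bigoplus_{\nu\in\Sigma}V_\nu\otimes M^+(E_\nu^+)\otimes M^-(E_\nu^-).$$
\end{theo}

\subsection{The main theorem}
Fix $r_0$, and let $\eta_x$ be $1$, $0$ or $-1$ according as $x\in I_i$ with
$i<r_0$, $i=r_0$ or $i>r_0$. On $I'=I\setminus I_{r_0}$ take the signs
$\epsilon'_x=\eta_x\epsilon_x$, the induced order and the restriction of $H$.
These data define the group $G'$ of signature \eqref{sign} and the algebra
$\q'$. We keep the indices $i\neq r_0$ for the blocks of $I'$. Following
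\cite{C}, put
\begin{equation}\label{lambda}
\lambda'_i=\lambda_i-\lambda_{r_0}+\frac{\pm n_{r_0}-m_{r_0}+c_1}2,\qquad
c=\lambda_{r_0}+\frac{m_{r_0}-c_2}2,
\end{equation}
with the sign $+$ for $i<r_0$ and $-$ for $i>r_0$. These are integers, since
$m_{r_0}\equiv n'$ modulo $2$, and the $\lambda'_i$ are non increasing. As
$m_i=m_i'\pm n_{r_0}$, we have
\begin{equation}\label{param}
\lambda_i-c+\frac{m_i-c_2}2=
\begin{cases}\lambda'_i+\dfrac{m'_i-c_1}2&\text{if }i\neq r_0,\\
0&\text{if }i=r_0.\end{cases}
\end{equation}
Adams \cite{A} attaches to a parameter $\psi'$ of $G'$ a parameter
$\theta_\chi(\psi')$ of $G$, whose restriction to
$\C^\times\times\mathrm{SL}(2,\C)$ is
$(z/\bar z)^{(c_2-c_1)/2}\psi'\oplus(z/\bar z)^{c_2/2}\otimes\sigma_{n-n'}$.

\begin{theo}\label{main}
For every $\q$, $r_0$, $\chi$ and every $\lambda$ satisfying \eqref{good}:
\begin{itemize}
\item $\theta_\chi(\psi_{\lambda',\q'})=\psi_{\lambda-c,\q}$, up to conjugacy;
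\item $\theta_\chi(A_{\q'}(\lambda'))$ is non zero, and
${\det}^c\otimes\theta_\chi(A_{\q'}(\lambda'))=A_\q(\lambda)$.
\end{itemize}
\end{theo}

Taking $c_2=2\lambda_{r_0}+m_{r_0}$ gives $c=0$. So this contains Theorems
\ref{new} and \ref{old}.

\begin{coro}
Every element of $\Pi_{\lambda-c,\q}$ is the lift of an element of the
Adams--Johnson packet of parameter $\psi_{\lambda',\q'}$ of some unitary group
in $n'$ variables. If $n'\leq\min(a,b)$, every element of these packets lifts
to an element of $\Pi_{\lambda-c,\q}$.
\end{coro}

\begin{proof}
The numbers \eqref{lambda} do not depend on the signatures of the blocks, so
the theorem applies to the whole packet. If $n'\leq\min(a,b)$, any signatures
of the blocks $i\neq r_0$ can be completed by a signature of the block $r_0$
to give the total $(a,b)$.
\end{proof}

\begin{proof}[Reduction of Theorem \ref{main} to two statements on $K$-types]
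The first point follows from \eqref{param} and \S\ref{packets}. For the
second, replace $\lambda$ by $\lambda-c$. This does not change $\lambda'$,
and twists $A_\q(\lambda)$ by $\det^{-c}$. So \emph{from now on we assume
$c=0$}.

Put $\pi'=A_{\q'}(\lambda')$ and $\mu'=\lambda'+2\rho(\fu'\cap\p')$. The full
lift of $\pi'$ is the $(\g,K)$-module of coinvariants
$\Theta=(S_\chi\otimes\pi'^\vee)_{\g'}$. As $\pi'$ is admissible, a map
$\Theta\to\pi$ is the same as a map $S_\chi\to\pi'\otimes\pi$. By Theorem
\ref{fock},
\begin{equation}\label{seesaw}
V_\nu\subset\Theta\iff\nu\in\Sigma\ \text{ and }\
\Hom_{\g'}\big(M^+(E_\nu^+)\otimes M^-(E_\nu^-),\pi'\big)\neq0.
\end{equation}
We need a non zero map $\Theta\to A_\q(\lambda)$. Proposition \ref{criterion}
provides it, once we know that:
\begin{itemize}
\item no neighbour of $\mu$ other than $\mu$ occurs in $\Theta$
(Proposition \ref{absent});
\item $V_\mu$ occurs in $\Theta$ (Proposition \ref{present}).\qedhere
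\end{itemize}
\end{proof}

\subsection{Types}

\begin{lemm}\label{match}
The weight $\tmu=\mu-\omega$ vanishes on $I_{r_0}$ and equals $\mu'-\omega'$
on $I'$.
\end{lemm}

\begin{proof}
Let $h_{xy}\in\{0,\pm1\}$ be the sign of $H(x)-H(y)$. For $x\in I_i$ we have
$\sum_yh_{xy}=m_i$ and
$2\rho(\fu\cap\p)(x)=\frac12\sum_y(1-\epsilon_x\epsilon_y)h_{xy}$, and likewise
for $G'$. Since $a'-b'=\sum_y\eta_y\epsilon_y$ and $a-b=\sum_y\epsilon_y$,
\begin{align*}
(\mu-\omega)(x)&=\lambda_i+\frac{m_i-c_2}2
-\frac12\sum_{y\in I}\epsilon_x\epsilon_y(h_{xy}+\eta_y),\\
(\mu'-\omega')(x)&=\lambda'_i+\frac{m'_i-c_1}2
-\frac12\sum_{y\in I}\epsilon_x\epsilon_y(\eta_x\eta_yh_{xy}+\eta_x)
\qquad(i\neq r_0).
\end{align*}
If $i=r_0$, then $h_{xy}+\eta_y=0$. If $i\neq r_0$, every $y$ satisfies
$\eta_y=\eta_x$ or $h_{xy}=\eta_x$, and in both cases the two summands agree.
We conclude by \eqref{param}.
\end{proof}

\begin{lemm}\label{signs}
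If $\nu$ is a neighbour of $\mu$ and $(\eta,\nu)=(\eta,\mu)$, then
$\eta_x\tnu(x)\geq0$ for all $x$.
\end{lemm}

\begin{proof}
Write \eqref{nb} as $\tnu+\rho_K=w(\kappa+\rho_K)$, where
$\kappa=\lambda+\langle B\rangle-\omega$. Since $c=0$ and
$m_{r_0}=-\sum_y\eta_y$, we have
$\omega(x)=\lambda_{r_0}-\sum_{\epsilon_y\neq\epsilon_x}\eta_y$. So for $x\in I_i$,
$$\kappa(x)=\lambda_i-\lambda_{r_0}
+\sum_{y:\ \epsilon_y\neq\epsilon_x}(B_{xy}+\eta_y),$$
where $B_{xy}\in\{0,\pm1\}$ is the contribution of the roots $\pm(e_x-e_y)$ to
$\langle B\rangle(x)$. By Lemma \ref{ineq}, $w\eta=\eta$ and $B$ contains all
non compact roots positive on $\eta$. It contains none that is negative on
$\eta$, because $B\subset\Delta(\q)$. If $\eta_x=1$, each $y$ in the sum
therefore has $\eta_y=1$ or $B_{xy}=1$, and so $\kappa(x)\geq0$.

Let $P$ be one of the two sets $\{\eta=1,\ \epsilon=\pm1\}$, assumed non
empty, and let $x$ be its last element. Then $y=w^{-1}x$ lies in $P$, and
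$\tnu(x)=\kappa(y)+\rho_K(y)-\rho_K(x)\geq0$. By dominance $\tnu\geq0$ on $P$.
For $\eta=-1$, reverse the inequalities and use the first element.
\end{proof}

Call a dominant integral weight $\nu$ \emph{adapted} if
$\eta_x\tnu(x)=|\tnu(x)|$ for all $x\in I$. By the two lemmas, $\mu$ is
adapted. Put
$$a_+=\sum_{i<r_0}a_i,\quad a_-=\sum_{i>r_0}a_i,\quad
b_+=\sum_{i<r_0}b_i,\quad b_-=\sum_{i>r_0}b_i.$$
With exponents denoting repetition, $\eta$ reads
\begin{align*}
&(1^{a_+},0^{a_{r_0}},(-1)^{a_-})\otimes(1^{b_+},0^{b_{r_0}},(-1)^{b_-})
&&\text{for }K,\\
&(1^{a_+},(-1)^{b_-})\otimes(1^{b_+},(-1)^{a_-})&&\text{for }K'.
\end{align*}
So $\nu$ is adapted exactly when $\alpha,\delta,\gamma,\beta$ have at most
$a_+,a_-,b_+,b_-$ parts respectively. In that case $\nu\in\Sigma$.

The \emph{height} $\hgt E$ of a finite dimensional representation $E$ of $K'$
is the largest eigenvalue of $\eta$ on $E$. It is additive on tensor products.
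For irreducible $E$ it is the scalar product of $\eta$ with the highest weight.

\begin{lemm}\label{height}
For $\nu\in\Sigma$,
$$\hgt E_\nu=(\eta,\tnu)-\sum_{x\in I_{r_0}}|\tnu(x)|.$$
If $\nu$ is adapted, $E_\nu$ has only one irreducible constituent of this
height, and its highest weight is $\tnu|_{I'}$.
\end{lemm}

\begin{proof}
The first $a_+,a_-,b_+,b_-$ parts of $\alpha,\delta,\gamma,\beta$ count
positively in the height, and the other parts count negatively. In other
words, a coordinate of $\tnu$ contributes $|\tnu(x)|$ if its sign is $\eta_x$,
and $-|\tnu(x)|$ otherwise. This gives the formula.

The centralizer of $\eta$ in $K'$ is
$U(a_+)\times U(b_-)\times U(b_+)\times U(a_-)$. If $\nu$ is adapted, the top
eigenspace of $\eta$ in $F_\alpha$ is the representation of $U(a_+)$ of
highest weight $\alpha$, with $U(b_-)$ acting trivially. In the same way
$F_\beta^*$, $F_\gamma$, $F_\delta^*$ give irreducible representations of the
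three other factors. The top eigenspace in $E_\nu$ is their external tensor
product. It thus has a single highest weight line, of weight $\tnu|_{I'}$.
\end{proof}

Put $d=(\eta,\tmu)$. By Theorem \ref{basic} for $G'$ and Lemma \ref{match},
every $K'$-type of $\C_{-\omega'}\otimes\pi'$ has height at least $d$.

\begin{lemm}\label{frob}
For $K'$-types $E$ and $F$,
$$\Hom_{\g'}\big(N^+(E)\otimes N^-(F),\pi'\big)
=\Hom_{K'}(E\otimes F,\,\C_{-\omega'}\otimes\pi').$$
In particular this space is zero if $\hgt E+\hgt F<d$.
\end{lemm}

\begin{proof}
The natural map
$U(\g')\otimes_{U(\fk')}(\C_{\omega'}\otimes E\otimes F)\to N^+(E)\otimes N^-(F)$
respects the filtrations by degree. On the graded spaces it is the
isomorphism given by $\Sym(\p')=\Sym(\p'_+)\otimes\Sym(\p'_-)$. So it is
bijective, and Frobenius reciprocity applies.
\end{proof}

\begin{prop}\label{absent}
If $\nu$ is a neighbour of $\mu$ and $V_\nu$ occurs in $\Theta$, then $\nu=\mu$.
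\end{prop}

\begin{proof}
By \eqref{seesaw} and Lemma \ref{frob}, $E_\nu$ and
$\C_{-\omega'}\otimes\pi'$ have a common $K'$-type $E$. By Lemmas
\ref{height} and \ref{ineq},
$$d\leq\hgt E\leq\hgt E_\nu\leq(\eta,\tnu)\leq d,$$
so equality holds throughout. Then $\tnu$ vanishes on $I_{r_0}$ by Lemma
\ref{height}, and $\nu$ is adapted by Lemma \ref{signs}. Hence $E$ has highest
weight $\tnu|_{I'}$. By Theorem \ref{basic} for $G'$ and Lemma \ref{match},
$\nu-\mu$ is a sum of roots of $\fu'$. Each of them is positive on $H$, while
$(H,\nu-\mu)\leq0$ by Lemma \ref{ineq}. So the sum is empty.
\end{proof}

\subsection{Non vanishing}
Write $N^\pm=N^\pm(E^\pm_\mu)$, and let $R^\pm$ be the kernel of
$N^\pm\to M^\pm(E_\mu^\pm)$.

\begin{lemm}\label{relations}
Every composition factor of $R^\pm$ has the form $M^\pm(E)$ with
$\hgt E<\hgt E_\mu^\pm$.
\end{lemm}

\begin{proof}
We treat $R^+$. For $R^-$, exchange the two factors of $K'$ and the letters
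$a$ and $b$, and omit the constant $c_1$.

Write $E^+_\mu=F_\alpha\boxtimes F_\delta^*$. As $\mu$ is adapted, $\alpha$
and $\delta$ have at most $a_+$ and $a_-$ parts, and
$\hgt E_\mu^+=|\alpha|+|\delta|$. The highest weight module $N^+$ has finite
length, and $R^+$ lies in the part of positive degree of
$\Sym(\p'_+)\otimes\C_{\omega^+}\otimes E_\mu^+$. So a composition factor of
$R^+$ is $M^+(E)$ with $E=F_{\hat\alpha}\boxtimes F_{\hat\delta}^*$, for
partitions such that
\begin{equation}\label{bigger}
|\hat\alpha|+|\hat\delta|>|\alpha|+|\delta|.
\end{equation}
Its infinitesimal character is the highest weight of $E$ plus
$\omega^++\rho_{K'}-\rho(\p'_+)$. After subtraction of the constant
$\frac12(c_1+a+a'-b')-a_+$, the coordinates of this vector are
$\hat\alpha_i+u_i$ for $1\leq i\leq a'$ and $-(\hat\delta_j+v_j)$ for
$1\leq j\leq b'$, where
$$u_i=a_++\tfrac12-i,\qquad v_j=a_{r_0}+a_-+\tfrac12-j.$$
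By Harish-Chandra's theorem they are a permutation of the coordinates
obtained from $(\alpha,\delta)$. Equate the two sums of absolute values. Since
$u_i>0$ for $i\leq a_+$ and $v_j>0$ for $j\leq a_-$, we get
$$\hgt E_\mu^+-\hgt E=
\sum_{i>a_+}\big(\hat\alpha_i+|\hat\alpha_i+u_i|-|u_i|\big)
+\sum_{j>a_-}\big(\hat\delta_j+|\hat\delta_j+v_j|-|v_j|\big).$$
Every term is non negative by the triangle inequality. Moreover $u_{a_++1}$
and $v_{a_-+1}$ are at least $-\frac12$. So the right side is positive unless
$\hat\alpha$ and $\hat\delta$ have at most $a_+$ and $a_-$ parts. In that case
the right side would be zero and $\hgt E=|\hat\alpha|+|\hat\delta|$, contrary
to \eqref{bigger}.
\end{proof}

\begin{prop}\label{present}
The $K$-type $V_\mu$ occurs in $\Theta$.
\end{prop}

\begin{proof}
By Lemmas \ref{height} and \ref{match}, $E_\mu$ has height $d$ and contains
the $K'$-type of highest weight $\mu'-\omega'$. Lemma \ref{frob} gives a non
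zero map $f:N^+\otimes N^-\to\pi'$. By Lemma \ref{relations},
$R^+\otimes N^-$ has a finite filtration whose graded pieces are quotients of
modules $N^+(E)\otimes N^-$ with $\hgt E+\hgt E_\mu^-<d$. By Lemma \ref{frob}
none of them has a non zero map to $\pi'$. So $f$ vanishes on
$R^+\otimes N^-$, and in the same way on $N^+\otimes R^-$. It therefore
factors through $M^+(E_\mu^+)\otimes M^-(E_\mu^-)$, and \eqref{seesaw} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
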